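\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chara}{char}

\begin{document}

\title[Complete families of smooth space curves and residues]
{Complete families of smooth space curves, translations and residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Benoist's theorem on the existence of complete families of non-degenerate smooth space curves. It makes no use of semistability, and it extends to every positive characteristic the part of the theorem that required $p\equiv\pm1\pmod 8$.
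\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $k$ is an algebraically closed field, and curves over $k$ are projective and connected. By a \textit{complete family of smooth space curves} with base a curve $B$, we mean a closed subvariety $\mathcal{C}\subset\mathbb{P}^3\times B$ that is smooth over $B$ and whose fibers $\mathcal{C}_b$ are curves. The family is \textit{trivial} when the subvariety $\mathcal{C}_b\subset\mathbb{P}^3$ does not depend on $b$. A space curve is \textit{non-degenerate} when no plane contains it.

Lines and plane curves are easy to move in complete families. Non-degenerate curves are much more constrained. By the work of Chang and Ran \cite{ChangRan1,ChangRan2}, they move in complete families with at most one effective parameter, and only if their genus is at least $2$. Whether they can move at all was asked in \cite[p.~57]{HM}, and Benoist \cite[Theorem 0.1]{Benoist} showed that they can. The purpose of this note is to prove his theorem by elementary means, in the following stronger form.

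\begin{thm}\label{main}
\begin{enumerate}[(i)]
\item Every elliptic curve is the base of a non-trivial complete family of non-degenerate smooth space curves.
\item Assume that $\chara(k)=p>0$. Then some smooth curve of genus $\geq 2$ is the base of a non-trivial complete family of non-degenerate smooth space curves that is not the pull-back of any family over a curve of genus $\leq 1$.
\end{enumerate}
In both cases, the members of the family can be taken of genus $2$ and degree $5$.
\end{thm}

In \cite{Benoist}, assertion (ii) is obtained when $p\equiv\pm1\pmod 8$, and the other characteristics are left open.

We keep Benoist's starting point. One fixes a curve $C$ of genus $2$, lets a line bundle of degree $5$ on $C$ vary, and tries to trivialize the rank $4$ vector bundle formed by the spaces of sections. Benoist does so, up to a twist and a finite cover, by proving that this bundle is strongly semistable. For (i), he combines the Frey--Kani construction of split Jacobians, a relative Harder--Narasimhan filtration, the positivity of Picard bundles and the structure of stable bundles on elliptic curves. For (ii), he computes Frobenius pull-backs of a syzygy bundle by means of the strong Lefschetz property, and applies the Lange--Stuhler theorem.

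Here the line bundles are chosen so that a trivialization can be seen directly. For (i), the curve $C$ is a double cover of the elliptic curve, and the spaces of sections are identified with one another by translations. For (ii), we use differential forms on $C$ with simple poles at three moving points that never collide. Residues exhibit the rank $4$ bundle as an extension of $\mathcal{O}^{\oplus 2}$ by $\mathcal{O}^{\oplus 2}$, and in positive characteristic every such extension splits on a finite cover.

The three moving points come from a construction of Gonz\'alez-D\'iez and Harvey \cite{GDH}. The special behaviour of logarithmic dualizing sheaves in characteristic $p$ is familiar from Keel's semi-ampleness theorem \cite{Keel} (see also \cite{Zaal}), although we do not need that result.

Benoist also proved that the genus of the base in (i) cannot be lowered \cite[Theorem 0.2]{Benoist}. This plays no role in the proof of Theorem \ref{main}, but it too can be obtained without semistability:

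\begin{thm}[Benoist]\label{main2}
A complete family of non-degenerate smooth space curves with base $\mathbb{P}^1$ is trivial.
\end{thm}

Our method does not give (ii) in characteristic $0$. As in \cite{Benoist}, the members of each of our families are all isomorphic as abstract curves.

\vspace{1em}

Section \ref{sec1} contains the embedding criterion and the proof of Theorem \ref{main} (i). Theorem \ref{main} (ii) is proved in section \ref{sec2}, and Theorem \ref{main2} in section \ref{sec3}.

\section{Moving a curve by translations}\label{sec1}

\subsection{Embeddings of degree $5$}
For smooth curves $C$ and $B$, we write $\pi:C\times B\to B$ for the projection, and $\mathcal{L}_b$ for the restriction of a line bundle $\mathcal{L}$ to $C\times\{b\}$. Recall that $\Aut(C)$ is finite when $C$ has genus $\geq 2$.

\begin{lem}\label{emb}
Let $C$ be a smooth curve of genus $2$, let $B$ be a smooth curve, and let $\mathcal{L}$ be a line bundle on $C\times B$ of degree $5$ on the fibers of $\pi$. Then $\pi_*\mathcal{L}$ is a vector bundle of rank $4$, compatible with base-change. If it is trivial, there is a morphism $\phi:C\times B\to\mathbb{P}^3$ with $\phi^*\mathcal{O}(1)\simeq\mathcal{L}$ such that $(\phi,\pi)$ embeds $C\times B$ as a complete family of non-degenerate smooth space curves.
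\end{lem}

\begin{proof}
By Riemann--Roch, each $\mathcal{L}_b$ is very ample, with $h^0=4$ and $h^1=0$. The first assertion follows by cohomology and base-change \cite[III Theorem 12.11]{Hartshorne}. A trivialization of $\pi_*\mathcal{L}$ consists of four sections of $\mathcal{L}$ that restrict to a basis of $H^0(C,\mathcal{L}_b)$ for every $b$. They define a morphism $\phi$ that embeds each fiber as a non-degenerate curve. The proper $B$-morphism $(\phi,\pi)$ is a closed immersion on all fibers, hence a closed immersion.
\end{proof}

\subsection{Double covers of elliptic curves}
Both of our constructions start from the following classical fact.

\begin{lem}\label{double}
For every elliptic curve $E$, there are a smooth curve $C$ of genus $2$ and a morphism $u:C\to E$ of degree $2$.
\end{lem}

\begin{proof}
Let $x$ be a function on $E$ with a double pole at the origin and no other pole. For $a\in k$ general, let $C$ be the normalization of the cover $y^2+y=a^2x$.

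If $\chara(k)\neq 2$, the equation reads $(2y+1)^2=4a^2x+1$, and the cover is branched exactly at the two simple zeros of the right-hand side. If $\chara(k)=2$, the cover is \'etale away from the origin. There, choose a local parameter $t$ such that $x=t^{-2}+\gamma t^{-1}+\cdots$. The function $w=y+a/t$ satisfies $w^2+w=(a^2\gamma+a)t^{-1}+\cdots$. The pole being simple, this Artin--Schreier cover is totally ramified at the origin, with different exponent $2$ \cite[Proposition 3.7.8]{Stichtenoth}.

In both cases, $C$ is connected and has genus $2$ by the Hurwitz formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Let $E$ be an elliptic curve and let $u:C\to E$ be as in Lemma \ref{double}. Fix $\eta\in\Pic^0(E)$ of finite order $n>1$.

For $c\in C$, the vector bundle $\mathcal{V}:=u_*\mathcal{O}_C(c)$ has rank $2$, degree $\chi(\mathcal{O}_C(c))=0$ and determinant $\det(u_*\mathcal{O}_C)\otimes\mathcal{O}_E(u(c))$. As $u$ is onto, we can choose $c$ so that $\det\mathcal{V}\simeq\eta$. The zero scheme of the canonical section of $\mathcal{O}_C(c)$ has length $1$, so it contains no scheme-theoretic fiber of $u$. The corresponding section of $\mathcal{V}$ therefore vanishes nowhere, and $\mathcal{V}$ is an extension of $\eta$ by $\mathcal{O}_E$. Since $H^1(E,\eta^{-1})=0$, we get
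$$\mathcal{V}\simeq\mathcal{O}_E\oplus\eta .$$

Let $p_1,p_2:E\times E\to E$ be the projections, and define $m:E\times E\to E$ by $m(x,b)=x+nb$. Because $\eta\in\Pic^0(E)$, one has $m^*\eta\simeq p_1^*\eta\otimes p_2^*\eta^{\otimes n}\simeq p_1^*\eta$ \cite[\S 8]{Mumford}. Hence $m^*\mathcal{V}\simeq p_1^*\mathcal{V}$. Choose a line bundle $\mathcal{N}$ of degree $2$ on $E$, put $v:=u\times\Id:C\times E\to E\times E$, and set
$$\mathcal{L}:=v^*m^*\mathcal{N}\otimes\mathcal{O}(\{c\}\times E).$$
This line bundle has degree $5$ on the fibers of $\pi=p_2\circ v$, and the projection formula gives $v_*\mathcal{L}\simeq m^*\mathcal{N}\otimes p_1^*\mathcal{V}\simeq m^*(\mathcal{N}\otimes\mathcal{V})$. As $(m,p_2)$ is an automorphism of $E\times E$, we conclude that
$$\pi_*\mathcal{L}\simeq p_{2*}m^*(\mathcal{N}\otimes\mathcal{V})\simeq H^0(E,\mathcal{N}\otimes\mathcal{V})\otimes\mathcal{O}_E .$$
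Lemma \ref{emb} now yields a complete family of non-degenerate smooth space curves over $E$.

If this family were trivial, the $\mathcal{L}_b$ would lie in a single orbit of the finite group $\Aut(C)$. But $\mathcal{L}_b\simeq(u^*t_{nb}^*\mathcal{N})(c)$, where $t_{nb}$ is the translation by $nb$. The bundles $t_{nb}^*\mathcal{N}$ run through all of $\Pic^2(E)$, and $u^*:\Pic(E)\to\Pic(C)$ has finite kernel, since its composition with the norm is multiplication by $2$. So the $\mathcal{L}_b$ form infinitely many isomorphism classes, and the family is non-trivial.
\end{proof}

\section{Moving the poles of differential forms}\label{sec2}

In this section, $\chara(k)=p>0$. We fix a smooth curve $C$ of genus $2$ with a finite morphism $u:C\to E$ to an elliptic curve (Lemma \ref{double}). Theorem \ref{main} (ii) will be deduced from:

\begin{prop}\label{log}
There exist a smooth curve $B$ and surjective morphisms $s_1,s_2,s_3:B\to C$ whose graphs $\Sigma_i\subset C\times B$ are pairwise disjoint, such that the vector bundle $\pi_*\big(\omega_\pi(\Sigma_1+\Sigma_2+\Sigma_3)\big)$ is trivial.
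\end{prop}

Here $\omega_\pi$ is the relative canonical bundle, that is, the pull-back of $\omega_C$.

\subsection{The residue sequence}

\begin{proof}[Proof of Proposition \ref{log}]
Following \cite{GDH}, choose distinct points $e_1,e_2,e_3\in E$ and consider
$$\{(x_1,x_2,x_3)\in C^3\mid u(x_1)-e_1=u(x_2)-e_2=u(x_3)-e_3\}.$$
This is a fiber product of three finite flat covers of $E$, so each of its irreducible components is a curve that dominates $E$. Let $B$ be the normalization of one of them, and let $s_i:B\to C$ be the projections. They are surjective, and their graphs are disjoint because $u\circ s_i-u\circ s_j=e_i-e_j\neq0$ for $i\neq j$.

Set $\mathcal{L}:=\omega_\pi(\Sigma_1+\Sigma_2+\Sigma_3)$, a line bundle of degree $5$ on the fibers of $\pi$. As the graphs are disjoint, the residue along $\Sigma_i$ is an isomorphism
\begin{equation}\label{residue}
\res_i:\mathcal{L}|_{\Sigma_i}=\omega_\pi(\Sigma_i)|_{\Sigma_i}\xrightarrow{\ \sim\ }\mathcal{O}_{\Sigma_i}.
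\end{equation}
We obtain a complex of vector bundles on $B$:
\begin{equation}\label{ext}
0\to H^0(C,\omega_C)\otimes\mathcal{O}_B\to\pi_*\mathcal{L}\xrightarrow{(\res_1,\,\res_2)}\mathcal{O}_B^{\oplus2}\to0 .
\end{equation}
We check its exactness on fibers. By Lemma \ref{emb}, the fiber of $\pi_*\mathcal{L}$ at $b$ is the $4$-dimensional space of differential forms on $C$ with at most simple poles at the $s_i(b)$. If such a form has residue $0$ at $s_1(b)$ and $s_2(b)$, then it has residue $0$ at $s_3(b)$ by the residue theorem, so it is regular. The kernel of $(\res_1,\res_2)$ at $b$ is thus the $2$-dimensional space $H^0(C,\omega_C)$, and surjectivity follows by counting dimensions.

The class of the extension (\ref{ext}) is a $2\times2$ matrix with entries in $H^1(B,\mathcal{O}_B)$. By Lemma \ref{kill} below, it vanishes after pull-back by a finite morphism of smooth curves $f:B'\to B$, so that $f^*\pi_*\mathcal{L}\simeq\mathcal{O}_{B'}^{\oplus4}$. Since $\pi_*\mathcal{L}$ is compatible with base-change, it suffices to replace $B$ by $B'$ and $s_i$ by $s_i\circ f$.
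\end{proof}

The lemma invoked above is well known. Its elliptic case also appears in \cite[\S1.1]{Benoist}.

\begin{lem}\label{kill}
For every smooth curve $B$ in characteristic $p>0$, there is a finite morphism of smooth curves $f:B'\to B$ such that $f^*:H^1(B,\mathcal{O}_B)\to H^1(B',\mathcal{O}_{B'})$ is zero.
\end{lem}

\begin{proof}
Let $j:B\to J$ be an Abel--Jacobi map. Then $j^*:\Pic^0(J)\to\Pic^0(B)$ is an isomorphism, and the isogeny $[p]:J\to J$ induces multiplication by $p$ on $\Pic^0(J)$. Passing to tangent spaces, $j^*:H^1(J,\mathcal{O}_J)\to H^1(B,\mathcal{O}_B)$ is bijective and $[p]^*$ is zero on $H^1(J,\mathcal{O}_J)$. Pull back the finite flat cover $[p]$ by $j$, and let $f:B'\to B$ be the normalization of an irreducible component. As $j\circ f$ factors through $[p]$, we have $f^*j^*=0$ on $H^1(J,\mathcal{O}_J)$, whence $f^*=0$.
\end{proof}

\subsection{The genus of the base}
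To compare our family with families over other bases, we need one more standard fact, valid in any characteristic.

\begin{lem}\label{isotriv}
Let $\mathcal{X}\to T$ be a smooth projective family over a smooth curve, whose fibers are all isomorphic to a curve $X$ of genus $\geq2$. Then there is a connected finite \'etale cover $T'\to T$ such that $\mathcal{X}\times_TT'\simeq X\times T'$ over $T'$.
\end{lem}

\begin{proof}
The scheme $\Isom_T(X\times T,\mathcal{X})$ is finite and unramified over $T$ \cite[Theorem 1.11]{DM}, and it surjects onto $T$. Take for $T'$ a reduced irreducible component that dominates $T$. It is flat and unramified over $T$, hence \'etale.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Take $B$ and the $s_i$ as in Proposition \ref{log}. The curve $B$ dominates $C$, so it has genus $\geq2$. Lemma \ref{emb}, applied to $\mathcal{L}=\omega_\pi(\Sigma_1+\Sigma_2+\Sigma_3)$, gives a morphism $\phi:C\times B\to\mathbb{P}^3$ and a complete family $\mathcal{C}\subset\mathbb{P}^3\times B$ of non-degenerate smooth space curves. By (\ref{residue}), $\phi$ contracts $\Sigma_1$ to a point $o\in\mathbb{P}^3$. All the members of the family thus pass through $o$, and there are isomorphisms of pointed curves
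\begin{equation}\label{pointed}
(\mathcal{C}_b,o)\simeq(C,s_1(b))\quad\text{for all }b\in B.
\end{equation}

Suppose that $\mathcal{C}$ is trivial, or that it is the pull-back of a family over a curve of genus $\leq1$. In either case, it is the pull-back of a family $\mathcal{X}\subset\mathbb{P}^3\times T$ by a surjective morphism $B\to T$, with $T$ smooth of genus $\leq1$. Indeed, a trivial family is pulled back by any finite morphism $B\to\mathbb{P}^1$, and otherwise one takes for $T$ the normalization of the image of $B$.

The fibers of $\mathcal{X}$ are the $\mathcal{C}_b$, so $\{o\}\times T$ is a section of $\mathcal{X}\to T$. By Lemma \ref{isotriv}, $\mathcal{X}$ becomes isomorphic to $C\times T'$ over a finite \'etale cover $T'$ of $T$, and this section becomes the graph of a morphism $T'\to C$. That morphism is constant, because $T'$ has genus $\leq1$. Hence the pointed curves (\ref{pointed}) are all isomorphic. As $s_1$ is surjective, the finite group $\Aut(C)$ acts transitively on $C$, which is absurd.
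\end{proof}

\begin{rem}
The characteristic intervenes only through Lemma \ref{kill}. In characteristic $0$, the trace shows that pull-back by a finite morphism of smooth curves is injective on $H^1(\mathcal{O})$, so passing to a cover cannot help to split (\ref{ext}).
\end{rem}

\section{Excluding rational bases}\label{sec3}

Let $S\subset\mathbb{P}^3\times B$ be a complete family of smooth space curves of degree $d$ and genus $g$ over a smooth curve $B$, in any characteristic. On the surface $S$, let $H$ be the hyperplane class, $K$ the relative canonical class and $F$ the class of a fiber.

\subsection{A double point formula}
Chern class identities of the following kind go back to Chang and Ran \cite{ChangRan2} in this context; see also \cite[\S2]{Tseng}.

\begin{lem}\label{dpf}
One has $(2d-6)H^2=4H\cdot K+K^2$.
\end{lem}

\begin{proof}
Let $\phi_1,\phi_2:S\times_BS\to\mathbb{P}^3$ be the two natural maps, $H_1,H_2$ the associated hyperplane classes, and $\Delta\simeq S$ the diagonal. Let $\mathcal{Q}=\mathcal{O}^{\oplus4}/\mathcal{O}(-1)$ be the tautological quotient bundle on $\mathbb{P}^3$. The composition $\phi_1^*\mathcal{O}(-1)\to\mathcal{O}^{\oplus4}\to\phi_2^*\mathcal{Q}$ has zero scheme $\{\phi_1=\phi_2\}$, which is the divisor $\Delta$ because $S$ is embedded in $\mathbb{P}^3\times B$. So the rank $3$ bundle $\phi_2^*\mathcal{Q}(H_1-\Delta)$ has a nowhere vanishing section, and its top Chern class is zero:
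$$\sum_{i=0}^3(H_1-\Delta)^iH_2^{3-i}=0 .$$
The terms not involving $\Delta$ add up to $H_1^2H_2+H_1H_2^2=2dH^2$. Since $H_i|_\Delta=H$ and $\Delta|_\Delta=-K$, the others add up to $-6H^2-4H\cdot K-K^2$.
\end{proof}

\subsection{Families over the projective line}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that $B=\mathbb{P}^1$ and that the fibers are non-degenerate. We claim that
\begin{equation}\label{numerical}
K^2=0\quad\text{and}\quad d\,H\cdot K=(g-1)H^2 .
\end{equation}
If $g=1$, then $K$ comes from a line bundle on the base whose twelfth power is trivialized by the discriminant of the Jacobian fibration. So $K$ is numerically trivial and (\ref{numerical}) holds.

If $g=0$, then $S$ is a $\mathbb{P}^1$-bundle over $\mathbb{P}^1$. If $g\geq2$, we use, as Benoist does, the theorem that a smooth projective family of curves of genus $\geq 2$ over $\mathbb{P}^1$ has isomorphic fibers \cite[Th\'eor\`eme 4]{Szpiro}. Since $\mathbb{P}^1$ is simply connected, $S\to\mathbb{P}^1$ is then a product by Lemma \ref{isotriv}. In these two cases $K^2=0$, and $H$ is numerically equivalent to $\frac{d}{2g-2}K+eF$ for some $e\in\mathbb{Q}$. Thus $H^2=2de$ and $H\cdot K=(2g-2)e$, which proves the claim.

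Combining (\ref{numerical}) with Lemma \ref{dpf} gives $\big((d-1)(d-2)-2g\big)H^2=0$. A non-degenerate smooth space curve has $d\geq3$ and $g\leq(d-2)^2/4$ by Castelnuovo's bound \cite[IV Theorem 6.4]{Hartshorne}, so the first factor is positive. Hence $H^2=0$, and the image of $S$ in $\mathbb{P}^3$ is an irreducible curve. Every member of the family is equal to this curve.
\end{proof}

\end{document}
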